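\documentclass[12pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Bidding in a Loser's Name:\\
A Short Proof That Loser Privacy Precludes Credibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Nakamura and Okamoto (2026) prove that a second-price auction
run by private questions cannot be credible if it hides losing values
below the price from the seller. This note gives a shorter proof based on
a different deviation. Privacy forces a history at which one bidder is
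certain to lose but could still hold any value below the maximum. The
seller then bids just below the maximum in his name. The argument needs
no optimization over payments, no postponed questions, and no case
distinctions about who wins or how ties are broken. A variant shows that
publicly announcing the winner and the price does not restore
credibility.
\end{abstract}

Why can a seller who is meant to learn little about losers not be trusted
with the price? \citet{NO} show that, with three or more bidders and
three or more values, every second-price protocol that conceals losing
values below the price admits a profitable deviation that no bidder can
detect. This note proves their theorem, under the same assumptions, by
showing that a familiar fraud is always available: the seller overstates
one losing bid.

Their example illustrates the idea. Values are integers from 0 to 100,
the profile is $(100,10,1)$, and the seller polls bidders in order at
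falling thresholds until two have accepted. Bidder 1 accepts 100 and
bidder 2 declines it, so bidder 2 cannot win. The seller now stops
questioning him, as she would if bidder 3 accepted 100. With the others
she carries on as though bidder 2 had value 99, and she collects 99
rather than 10. Every protocol with the required privacy contains such a
history (Lemma~\ref{lem:loser}), and the theorem follows directly.

The only earlier proof I know is that of \citet{NO}, which manipulates a
bidder found to have the top value. Since he may yet lose a tie, their
seller withholds and records his questions until she has the outcome. If
he loses, she replays the record. If he wins, she substitutes the
questions from a profile chosen to maximize his payment. A further
distinction, by his position in the tie-breaking order, shows that she
gains. Manipulating a loser removes all of these steps. His outcome is
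already known, so one fixed list of questions completes his conversation,
and revenue cannot fall because the second-highest value is monotone. In
exchange, the proof inspects the opening questions to two bidders instead
of one.

Several ingredients come from earlier work. That privacy makes an opening
question isolate the top value is the observation behind Lemma~1 of
\citet{NO}; it is proved again below in the form needed here. Their
privacy condition weakens that of \citet{HH}. Credibility is due to
\citet{AL}, whose auctioneer can exaggerate the second-highest bid and
show different bidders different executions. \citet{NO} also have the
seller answer on a bidder's behalf, though with his true value. The
danger of a false bid just below the highest one goes back to
\citet{Vickrey} and \citet{RTK}; \citet{KKR} study the related problem of
shill bidders. What this note adds is that privacy always supplies a real
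bidder to whom the false bid can safely be attributed.
Section~\ref{sec:main} contains the whole proof. The Appendix proves two
further results stated in Section~\ref{sec:more}.

\section{Protocols, Privacy, and Credibility}\label{sec:model}

The model is that of \citet{NO}. One object is for sale to bidders
$N=\{1,\ldots,n\}$, whose values lie in $V=\{a_1<\cdots<a_m\}$, with
$a_1\ge0$. At a profile $v\in V^n$, let $\ell(v)$ be the second-highest
value, counting multiplicity. The \emph{second-price outcome} $F(v)$
gives the object to the lowest-indexed bidder of highest value and
charges him $\ell(v)$. Losers pay nothing.

\begin{definition}[Private query protocol]
A protocol $P$ is a finite rooted tree. Each internal node names a bidder
and a query to be sent to him alone. A query comes with a \emph{response
map} from $V$ to a finite set of answers; the bidder replies by applying
it to his value, and his answer selects the next node. Each leaf carries
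an allocation and payments. We say that $P$ \emph{implements the
second-price rule} if the path of every profile $v$ ends in $F(v)$.
\end{definition}

A profile \emph{reaches} the nodes on its path. Queries may be repeated
or redundant, and they may include unverifiable statements about earlier
play. The \emph{transcript} $z^P(v)$ lists the queries, recipients, and
answers on the path of $v$, followed by the outcome. Bidder $j$'s
\emph{observation} $O^P_j(v)$ consists only of his own queries and
answers, in order, and his own allocation and payment.

\begin{definition}[Lower-tail contextual privacy]
The protocol $P$ is \emph{lower-tail contextually private} if, for every
profile $v$, every loser $j$ at $v$, and every $b\in V$,
\begin{equation}\label{eq:privacy}
\max\{v_j,b\}<\ell(v)\quad\Longrightarrow\quad z^P(b,v_{-j})=z^P(v).
\end{equation}
\end{definition}

In place of $P$, the seller may use any \emph{run} $D$: a deterministic
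procedure that queries bidders adaptively and ends with a feasible
allocation and payments, charging losers nothing. Bidders still answer by
the response maps, and $O^D_j(v)$ denotes what $j$ observes. The run is
\emph{safe} if, for all $v$ and $j$, there is $u_{-j}\in V^{n-1}$ with
$O^D_j(v)=O^P_j(v_j,u_{-j})$.

\begin{definition}[Prior-free credibility]
A protocol implementing the second-price rule is \emph{prior-free
credible} if no safe run collects at least $\ell(v)$ at every $v$ and
more than $\ell(v)$ at some $v$.
\end{definition}

\section{Privacy Lets the Seller Bid in a Loser's Name}\label{sec:main}

\begin{theorem}[Nakamura and Okamoto]\label{thm:main}
Let $n\ge3$ and $m\ge3$. If a private query protocol $P$ implements the
second-price rule and is lower-tail contextually private, then it is not
prior-free credible.
\end{theorem}

The proof finds a certain loser and then raises his bid. Fix such a $P$
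and let $\bar v=(a_m,\ldots,a_m)$. Since $n\ge3$, the price stays at
$a_m$ when one bidder's value is lowered. Privacy therefore gives, for
every bidder $j$,
\begin{equation}\label{eq:pool}
z^P(b,\bar v_{-j})=z^P(a_1,\bar v_{-j})\qquad\text{for all }b<a_m.
\end{equation}

\subsection{Finding a Certain Loser}

\begin{lemma}[A certain loser]\label{lem:loser}
There are bidders $i,k$ and a node $h$ such that a profile $v$ reaches
$h$ if and only if $v_k<v_i=a_m$.
\end{lemma}

\begin{proof}
Call a query \emph{informative} if its response map is not constant. At
least two bidders receive informative queries on the path of $\bar v$;
otherwise we could lower all values but one to $a_1$, changing the price
but not the path. Let $i$ be the first such bidder and $k$ the second.

For $j\in\{i,k\}$, the first informative query to $j$ on this path is
reached by $(b,\bar v_{-j})$ for every $b\in V$. By \eqref{eq:pool}, all
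$b<a_m$ answer it alike, so $a_m$ answers differently. Let $h$ be the
node that follows this query to $k$ when he gives the answer of the
values below $a_m$. Reaching $h$ requires $v_i=a_m$ and $v_k<a_m$. These
conditions also suffice, since every informative query before $k$'s goes
to $i$.
\end{proof}

\subsection{Raising His Bid}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ follow $P$, except that on reaching $h$ the seller does the
following.
\begin{enumerate}[label=(\roman*)]
\item She sends $k$ the queries that he receives from $h$ onward at the
profile $(a_1,\bar v_{-k})$.
\item She continues $P$ from $h$ with the other bidders, answering for
$k$ as if his value were $a_{m-1}$, and implements the resulting outcome.
\end{enumerate}

Suppose that $v$ reaches $h$, and put $v'=(a_{m-1},v_{-k})$ and
$v''=(v_k,\bar v_{-k})$. By Lemma~\ref{lem:loser}, both profiles reach
$h$, so they share the history of $v$ up to $h$, and $k$ loses at both.
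By (ii), the outcome is $F(v')$ and each $j\ne k$ observes $O^P_j(v')$.
By (i) and \eqref{eq:pool}, bidder $k$ observes $O^P_k(v'')$. Hence $D$
is safe.

Revenue at $v$ is $\ell(v')\ge\ell(v)$, because $a_{m-1}\ge v_k$. When
$v_i=a_m$ and all other values are $a_1$, it is $a_{m-1}>a_1=\ell(v)$.
\end{proof}

The run always sells the object and adds no participant, so the theorem
also holds when sale is mandatory. The proof never refers to the
tie-breaking rule. The gain $a_{m-1}-a_1$ equals the bound that
\citet[Proposition~2(i)]{NO} obtain on equally spaced grids.

\section{What Else Does the Deviation Show?}\label{sec:more}

Suppose that the true winner and the price actually paid are announced to
everyone at the end. Safety then requires in addition that each bidder's
explaining profile $(v_j,u_{-j})$ produce the announced outcome under
$F$. This can expose the deviation of \citet{NO}. In the opening example
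their seller charges 100 after questioning bidder 2 down to the threshold
10, which he would recognize as impossible. The false losing bid survives
with a different completion of the loser's conversation.

\begin{proposition}[Public outcomes]\label{prop:public}
Theorem~\ref{thm:main} remains true when every bidder also observes the
winner and the price.
\end{proposition}

\citet[Proposition~S2]{NO} reconcile privacy with credibility through a
common announcement of the price and of a loser whose value equals it. By
Proposition~\ref{prop:public}, naming the winner instead of that loser
would not suffice.

The deviation also recovers their Theorem~2, which they state for integer
grids. Call $(j,v)$ a \emph{violation} if $j$ loses at $v$ and
\eqref{eq:privacy} fails for some $b$.

\begin{proposition}[Unavoidable violations]\label{prop:count}
Let $n,m\ge3$. A prior-free credible protocol implementing the
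second-price rule has at least $\binom n3(m-1)(m-2)^{n-3}$ violations,
and at most two bidders suffer none.
\end{proposition}

\section{Conclusion}

Lower-tail privacy lets the seller learn that a bidder has lost while
every value below the top remains possible for him. Bidding the largest
of these values in his name is undetectable and profitable, even if the
outcome is published. The argument relies on the price being monotone in
losing values. It therefore does not replace the extension in
\citet[Theorem~S1]{NO} to other incentive-compatible payment rules, which
need not be monotone.

\appendix

\section{Proof of Proposition~\ref{prop:public}}

\begin{proof}
Keep $i$, $k$, $h$, and $v'$ from Section~\ref{sec:main}. On reaching
$h$, the seller first asks the queries in (ii) and arrives at the leaf
of $v'$. Let $u$ be the lexicographically first profile reaching that
leaf. Then $F(u)=F(v')$, and $u_k<u_i=a_m$ by Lemma~\ref{lem:loser}. Set
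$\hat u_j=\max\{u_j,a_{m-1}\}$ for $j\ne k$. In place of (i), she runs
$P$ from $h$ with $k$ alone, answering for the others according to
$\hat u_{-k}$. She then implements and announces $F(v')$.

Revenue is as before, and $v'$ still explains everything that the bidders
$j\ne k$ see. The profile $y=(v_k,\hat u_{-k})$ reaches $h$ by
Lemma~\ref{lem:loser}, so it explains $k$'s queries and answers. It
remains to check that $F(y)=F(u)$. The same nonempty set of bidders has
value $a_m$ at $y$ and at $u$, so the winners agree. If this set has two
or more members, both prices are $a_m$. Otherwise it is $\{i\}$. Every
bidder other than $i$ and $k$ then has value $a_{m-1}$ at $y$, so
$\ell(y)=a_{m-1}$, while $a_{m-1}\le\ell(v')=\ell(u)\le a_{m-1}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:count}}

The restriction to triples and the final count follow
\citet[Appendix~B]{NO}; the deviation is that of Section~\ref{sec:main}.

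\begin{proof}
Choose a set $S$ of three bidders and values
$c\in\{a_1,\ldots,a_{m-2}\}^{N\setminus S}$. Redefine $\bar v$ to equal
$a_m$ on $S$ and $c$ elsewhere. Suppose that \eqref{eq:pool} holds for
all $j\in S$.

Lowering two members of $S$ to $a_1$ changes the price, so at least two
members receive informative queries on the path of $\bar v$. Let $i$ and
$k$ be the first two, and define $h$ as in the proof of
Lemma~\ref{lem:loser}. By that proof, $v$ reaches $h$ exactly when
$v_k<v_i=a_m$ and the bidders outside $S$ answer the queries before $h$
as they do at $c$. If $v$ meets these conditions, so do
$(a_{m-1},v_{-k})$ and $(v_k,\bar v_{-k})$. The run (i)--(ii) is
therefore safe and never lowers revenue, as before. When $v_i=a_m$, the
rest of $S$ have value $a_1$, and the others have values $c$, it collects
$a_{m-1}$ instead of at most $a_{m-2}$. This contradicts credibility.

Thus, for some $j\in S$, the transcript $z^P(b,\bar v_{-j})$ is not
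constant over $b<a_m$. Each of the $m-1$ pairs $(j,(b,\bar v_{-j}))$ with
$b<a_m$ is then a violation. In particular, no three bidders are all free
of violations. Such a pair determines $S$, which consists of $j$ and the
two bidders with value $a_m$, and hence determines $c$. Summing over the
$\binom n3(m-2)^{n-3}$ choices of $(S,c)$ gives the bound.
\end{proof}

\end{document}
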